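\documentclass[12pt,oneside,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[colorlinks=false]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\def\cF{{\mathcal F}}
\def\cH{{\mathcal H}}
\def\cU{{\mathcal U}}
\def\cV{{\mathcal V}}
\def\cW{{\mathcal W}}
\def\ga{{\mathfrak a}}
\def\gb{{\mathfrak b}}
\def\gg{{\mathfrak g}}
\def\gh{{\mathfrak h}}
\def\gsl{{\mathfrak{sl}}}
\def\Z{{\mathbb Z}}
\def\C{{\mathbb C}}
\def\ee{{\mathbf e}}
\def\sA{{\mathsf A}}
\def\sS{{\mathsf S}}
\def\sT{{\mathsf T}}

\begin{document}
\pagestyle{plain}

\title{Representations of orbifolds of rational $\cW$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An involution of the Dynkin diagram of a simply laced Lie algebra $\gg$ acts on the simple principal $\cW$-algebra $\cW_k(\gg)$. For every nondegenerate admissible level $k$, we determine the irreducible modules of the orbifold $\cW_k(\gg)^{\Z_2}$, their characters, the modular $S$-matrix, and all fusion rules. The fusion multiplicities are finite signed sums of products of weight multiplicities for $\gg$ and for the Lie algebra obtained from it by folding. In type $A$ this solves a problem that motivated the work of Al-Ali and Linshaw on orbifolds of $Y$-algebras, and that Jiang and Wang had solved for the parafermion algebras of $\gsl_2$.
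\end{abstract}

\keywords{Vertex algebra, $\cW$-algebra, orbifold, twisted module, fusion rules}
\maketitle

\section{Introduction}
Frenkel, Kac, and Wakimoto \cite{FKW} attached to each simple Lie algebra $\gg$ a family of vertex algebras generalizing the Virasoro minimal models. Let $\gg$ be simply laced with Coxeter number $h$. The relevant levels are the nondegenerate admissible ones,
\begin{equation}\label{level} k=-h+\frac pq,\qquad p,q\geq h,\qquad \gcd(p,q)=1.\end{equation}
Arakawa proved that the simple principal $\cW$-algebra $\cW_k(\gg)$ is then $C_2$-cofinite and rational, and classified its irreducible modules \cite{ArIII,ArIV}. Its fusion rules were predicted in \cite{FKW} and established in \cite{AvE,C}. The algebras $\cW_k(\gsl_n)$ are simple quotients of the $Y$-algebras of Gaiotto and Rap\v{c}\'ak \cite{GR}, up to a Heisenberg factor. Many other simple quotients of $Y$-algebras are isomorphic to them \cite{L,CL}.

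\subsection{Orbifolds of rational $\cW$-algebras}
Let $\gg$ be of type $A_l$ with $l\geq 2$, $D_l$, or $E_6$, and let $\sigma$ be an involution of its Dynkin diagram. It acts on $\cW_k(\gg)$. For $\gg=\gsl_n$ it is the automorphism that changes the sign of the weight $3$ field. Al-Ali and Linshaw \cite{AL} found generators for the corresponding orbifolds of all $Y$-algebras at generic level. As a motivation, they named the problem of describing the representations of $\cW_k(\gsl_n)^{\Z_2}$ at the levels \eqref{level}.

These orbifolds are $C_2$-cofinite and rational by theorems of Miyamoto and Carnahan--Miyamoto \cite{Mi,CM}, which Riesen has extended to all finite groups \cite{Ri}. Their irreducible modules occur in untwisted or twisted $\cW_k(\gg)$-modules \cite{DRX}, and there are general twisted Verlinde formulas, for example \cite{JS}. These results do not say what the twisted modules are, and they do not compute the twisted $S$-matrix. Jiang and Wang \cite{JWI,JWII} found the modules and fusion rules for the orbifold of the parafermion algebra of $\gsl_2$. By \cite{ALY} this is the case $\gg=\gsl_n$, $(p,q)=(n+1,n+2)$, and we know of no other family of unbounded rank that has been treated rigorously. Twisted sectors of $\cW$-minimal models have been considered in the physics literature, see \cite{Hon,CW}.

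\subsection{Main result}
We solve the problem for all such $\gg$ and all levels \eqref{level}. Folding $\gg$ along $\sigma$ gives a simple Lie algebra $\bar\gg$ of type $B$, $C$, or $F_4$. The irreducible twisted modules are labelled by pairs of points in the $p$-fold and $q$-fold dilations of the alcove of $\bar\gg$, and have characters of Weyl--Kac type (Theorem \ref{thm:twisted}). This gives the irreducible modules and the $S$-matrix of the orbifold (Theorem \ref{thm:modules}). Our main result, Theorem \ref{thm:fusion}, gives all the fusion rules. For modules that split into two $\sigma$-eigenspaces, the multiplicities have the form
$$\tfrac12\big(N+\epsilon_1\epsilon_2\epsilon_3\,N^{\sigma}\big),$$
where the $\epsilon_i$ are the eigenvalues. Here $N$ is an explicit finite signed sum of products of two weight multiplicities for $\gg$, and $N^\sigma$ is a sum of the same kind for $\bar\gg$. The proof has three steps.

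\begin{enumerate}
\item We lift $\sigma$ to the Bernstein--Gelfand--Gelfand resolution of an admissible module and apply Drinfeld--Sokolov reduction. This expresses the trace of $\sigma$ on an irreducible module, with an arbitrary field inserted, as a signed sum of traces on Fock modules.
\item On Fock traces, $\tau\mapsto-1/\tau$ acts as a Fourier transform. It produces signed sums of traces on twisted Fock modules. Comparing two unitary matrices shows that these sums are exactly the traces on the irreducible twisted modules. No twisted reduction functor is needed.
\item Under the same Fourier transform, the Verlinde operators of the orbifold become convolution with finitely supported functions.
\end{enumerate}

Several ideas come from the theory of affine Lie algebras. Traces of diagram automorphisms go back to Jantzen \cite{J} and to \cite{FSS}, and Naito \cite{N} studied them through resolutions of integrable modules. The $S$-matrices of the analogous affine orbifolds appear in \cite{BFS}, and twisted Kac--Walton formulas in \cite{GG,Hong}. Trace functions with insertions were used to separate modules of $\cW$-algebras in \cite{AvE}.

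\section{Vertex algebras}
This section collects the results on orbifolds and $\cW$-algebras that we use, and one computation with free fields. We write $\ee(t)=e^{2\pi it}$.

\subsection{Trace functions}\label{sec:traces}
Let $\cV$ be a vertex operator algebra of central charge $c$. For a possibly twisted module $X$ and a weight-preserving operator $\phi$ on $X$, put
$$Z_X^{\phi}(v,\tau)=\operatorname{tr}_X\ \phi\; o(v)\;\ee\big(\tau(L_0-c/24)\big),$$
where $o(v)$ is the zero mode of $v$. We omit $\phi$ when it is the identity. If $v$ has weight $n$ for Zhu's operator $L[0]$, set $(Z|S)(v,\tau)=\tau^{-n}Z(v,-1/\tau)$. For $X$ irreducible of lowest weight $\Delta_X$, put $t_X=\Delta_X-c/24$.

Suppose that $\cV$ is strongly rational, that is, simple, self-dual, of CFT type, $C_2$-cofinite, and rational. The following facts are proved in \cite{Z,Hu,DLN}. The functions $Z_X$ of the irreducible modules are linearly independent, and $Z_X|S=\sum_Y\sS_{XY}Z_Y$ for a symmetric unitary matrix $\sS$. The matrix $\sS^2$ sends each module to its contragredient, and $\sS=\sT\sS\sT\sS\sT$, where $\sT$ is diagonal with entries $\ee(t_X)$. The Verlinde formula holds:
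\begin{equation}\label{verlinde} Z_{X\boxtimes Y}|S=\sum_{Y'}\frac{\sS_{XY'}}{\sS_{\cV Y'}}\,\sS_{YY'}\,Z_{Y'}.\end{equation}

Now let $\sigma\neq1$ be an involution of $\cV$. Then $\cV^\sigma$ is strongly rational \cite{Mi,CM}. Call an irreducible $\cV$-module $L$ {\it stable} if it is isomorphic to its twist $\sigma L$. In that case $\sigma$ lifts to an involution of $L$, unique up to sign. On an irreducible $\sigma$-twisted module $R$, let $\sigma$ act by $\ee(L_0-\Delta_R)$. By \cite[Thms.~3.2, 3.3]{DRX}, the irreducible $\cV^\sigma$-modules are the following, each occurring once:
\begin{equation}\label{list}
\begin{array}{ll}
L,&\text{one for each pair }\{L,\sigma L\}\text{ of unstable modules},\\
L^+,\ L^-,&\text{the eigenspaces of $\sigma$ on a stable module }L,\\
R^+,\ R^-,&\text{the eigenspaces of $\sigma$ on an irreducible twisted module }R.
\end{array}
\end{equation}
By \cite{DLMII}, for $v\in\cV^\sigma$ the transformation $S$ exchanges the span of the $Z^\sigma_L$ with the span of the $Z_R$, and preserves the span of the $Z^\sigma_R$. We have $Z_L^\sigma=Z_{L^+}-Z_{L^-}$ and $Z_R=Z_{R^+}+Z_{R^-}$. The unitarity of the $S$-matrix of $\cV^\sigma$ therefore gives
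\begin{equation}\label{unitary} Z^\sigma_L|S=\sum_R\Sigma_{LR}\,Z_R\qquad\text{for a square unitary matrix }\Sigma.\end{equation}
This also holds for $\sigma=1$, with $\Sigma=\sS$.

For any vertex operator algebra $\cV$, an irreducible twisted module is determined by its lowest weight space. That space is an irreducible module over the twisted Zhu algebra $A_\sigma(\cV)$, which is a quotient of $\cV^\sigma$ as a vector space \cite{DLMI}.

\subsection{$\cW$-algebras}\label{sec:W}
Fix $\gg$, $\sigma$ and $k$ as in the introduction, and put $m=pq$. Let $\gh$ be the real span of the roots, of dimension $l$, with $(\alpha,\alpha)=2$ for every root. Let $W$, $Q$, $P$, $\rho$, $\theta$ be the Weyl group, root lattice, weight lattice, Weyl vector, and highest root. The fundamental alcove is
$$\sA=\{z\in\gh\mid 0<(\alpha,z)<1\text{ for all positive roots }\alpha\}.$$
We extend $\sigma$ to $\gg$ by permuting the Chevalley generators. It then acts on the universal algebra $\cW^k=\cW^k(\gg)$ and on its simple quotient $\cW=\cW_k(\gg)$. Write $\cU^k=(\cW^k)^\sigma$ and $\cU=\cW^\sigma$.

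Let $\cH$ be the Heisenberg vertex algebra with $a(z)a'(w)\sim(a,a')(z-w)^{-2}$ for $a,a'\in\gh$. Its conformal vector will be the standard one plus $\partial b$, where $b=(p-q)\rho/\sqrt m$, so $c=l-12|b|^2$. For $x\in\gh$, let $F(x)$ be the Fock module on which $a_{(0)}$ acts by $(a,b+x/\sqrt m)$. Its lowest weight is $|x|^2/2m-|b|^2/2$. We need the following results.

\begin{enumerate}
\item[(W1)] The Miura map is a $\sigma$-equivariant conformal embedding $\cW^k\subseteq\cH$. For each homogeneous $I\in\C[\gh]^W$ there is an element of $\cW^k$ equal to $I$ plus monomials of lower degree in the generators of $\cH$ and their derivatives \cite[Ch.~15]{FBZ}, \cite{ACL}.
\item[(W2)] The action on the lowest weight spaces of the $F(x)$ identifies the Zhu algebra of $\cW^k$ with $\C[\gh]^W$. The corresponding Verma module $M(x)$ and its irreducible quotient $L(x)$ depend exactly on the orbit $Wx$. The module $M(x)$ has a Poincar\'e--Birkhoff--Witt basis, and has the character of $F(x)$ \cite{ArI,ACL}.
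\item[(W3)] The ``$-$'' reduction $H_-$ is an exact functor from the category $\mathcal O$ of $\widehat\gg$ at level $k$ to $\cW^k$-modules. Let $\Lambda$ have finite part $\bar\Lambda$, and put $x=q(\bar\Lambda+\rho)$. Then $H_-$ sends the Verma module $\widehat M(\Lambda)$ to $M(x)$, and the highest weight vector represents the highest weight vector. It sends the irreducible module $\widehat L(\Lambda)$ to $L(x)$ if no $(\bar\Lambda+\rho,\alpha)$ is an integer \cite[\S7]{ArI}.
\item[(W4)] $\cW$ is strongly rational. Its irreducible modules are the $L(q\lambda-p\mu)$ with $\lambda\in P\cap p\sA$ and $\mu\in P\cap q\sA$ \cite{ArIII,ArIV}.
\end{enumerate}

Conventions in the literature differ by $x\mapsto-x$, which changes none of our statements. The complex defining $H_-$ is built from the Chevalley generators and is preserved by $\sigma$. So a $\sigma$-semilinear map of $\widehat\gg$-modules induces, functorially, a $\sigma$-semilinear map of $\cW^k$-modules.

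\subsection{Free fields}
Let $\ga=\gh^\sigma$ and $r=\dim\ga$. For $x\in\ga$ there is a $\sigma$-twisted Fock module $F^\sigma(x)$, on which $\ga$ acts as above and $\ga^\perp$ has half-integer modes. We let $\sigma$ act on $F(x)$ and on $F^\sigma(x)$ by fixing the highest weight vector, and we write $F^1=F$. For $g,g'\in\{1,\sigma\}$ put
$$F_x^{g,g'}=Z^{g'}_{F^g(x)},\qquad x\in\gb,$$
where $\gb=\gh$ if $g=g'=1$, and $\gb=\ga$ otherwise. For fixed $v$ and $\tau$, this is a polynomial in $x$ times a Gaussian.

\begin{lemma}\label{lem:free}
Let $C_{1,1}=C_{\sigma,\sigma}=1$ and $C_{1,\sigma}=C_{\sigma,1}^{-1}=2^{(l-r)/2}$. Then
$$F_x^{g,g'}|S=C_{g,g'}\;m^{-\frac12\dim\gb}\int_{\gb}\ee\big(-(x,y)/m\big)\,F_y^{g',g}\,dy.$$
\end{lemma}

\begin{proof}
For $a\in\gh$, the vector $\tilde a=a-(a,b)1$ has $L[0]$-weight $1$, and its zero mode acts by $(a,x)/\sqrt m$. The monomials $\tilde a^1[-n_1]\cdots\tilde a^s[-n_s]1$ in Zhu's modes span $\cH$ and have $L[0]$-weight $\sum n_j$. The trace of such a monomial is the coefficient of $\prod z_j^{n_j-1}$ in the torus correlation function of $\tilde a^1,\dots,\tilde a^s$, on the torus with periods $2\pi i$ and $2\pi i\tau$. It is therefore enough to prove the identity for these correlation functions. On the left they are evaluated at $(z_j/\tau,-1/\tau)$ and multiplied by $\tau^{-s}$.

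An orthonormal eigenbasis of $\sigma$ reduces us to a single boson. By Wick's rule, its correlation function is the partition function times a sum over partial matchings. A matched pair contributes the two-point function $G(z_i-z_j,\tau)$, and an unmatched point contributes the zero mode; see \cite{MT}.

Suppose that $g$ and $g'$ fix the boson. The partition function is $\ee(\tau x^2/2m)/\eta(\tau)$. The function $G$ is the sum of the Weierstrass function and the Eisenstein series of weight $2$, so
$$G(z/\tau,-1/\tau)=\tau^2G(z,\tau)-\tau/2\pi i.$$
The integral in the statement transforms the partition function correctly. It also treats $\tau y/\sqrt m$ as a Gaussian variable of mean $x/\sqrt m$ and variance $-\tau/2\pi i$. Averaging the sum over matchings adds this variance to $\tau^2G$, as required.

Otherwise the zero mode vanishes, and $G$ changes by the signs of $g$ and $g'$ under the two periods. These signs are not both $+1$, so $G$ is determined by them and by its polar part $z^{-2}$. Hence $G$ transforms with weight $2$, with the signs exchanged. For $(g,g')=(1,\sigma)$, $(\sigma,1)$, $(\sigma,\sigma)$ the partition functions are
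$$\frac{\eta(\tau)}{\eta(2\tau)},\qquad\frac{\eta(\tau)}{\eta(\tau/2)},\qquad\frac{\eta(\tau/2)\eta(2\tau)}{\eta(\tau)^2}.$$
The transformation law of $\eta$ gives the constants.
\end{proof}

\section{Folded root systems and lattice sums}
Let $\pi:\gh\to\ga$ be the orthogonal projection, and put
$$W_0=W^\sigma,\qquad Q^\sigma=Q\cap\ga,\qquad P^\sigma=P\cap\ga,\qquad Q_\sigma=\pi(Q),\qquad P_\sigma=\pi(P).$$
Since $\sigma$ permutes the simple roots and the fundamental weights, $P_\sigma$ is dual to $Q^\sigma$, $Q_\sigma$ is dual to $P^\sigma$, and $[P_\sigma:P^\sigma]=2^{l-r}$. We write $\varepsilon$ for the determinant of the linear part of an affine map of $\gh$, and $\varepsilon_0$ for the same on $\ga$.

For a $\sigma$-orbit $J$ of simple roots, let $w_J$ be the longest element of the subgroup it generates. The vectors $\rho-w_J\rho$ are the simple roots of a root system $\bar\Delta\subset\ga$. It has Weyl group $W_0$, Weyl vector $\rho$, weight lattice $P^\sigma$, and coroot lattice $Q_\sigma$. Let $\bar\gg$ be its Lie algebra. For $\gg$ of type $A_{2r-1}$, $A_{2r}$, $D_{r+1}$, $E_6$, it has type $B_r$, $C_r$, $C_r$, $F_4$, respectively. In every case $-1\in W_0$. The set
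$$\bar\sA=\{z\in\ga\mid0<(\gamma,z)<1\text{ for all positive }\gamma\in\bar\Delta\}$$
is an alcove for $W_0\ltimes Q_\sigma$.

The Coxeter number $h$ is odd exactly in type $A_{2r}$. In that type $P^\sigma=Q^\sigma$ has an orthogonal basis $e_1,\dots,e_r$ with $|e_i|^2=2$, and $\bar\Delta=\{\pm e_i\pm e_j,\pm2e_i\}$. We set
$$\zeta=\tfrac14(e_1+\dots+e_r)\ \text{ in type }A_{2r},\qquad\zeta=0\ \text{ otherwise}.$$
In all types,
\begin{equation}\label{integral}(\bar\Delta,\ P_\sigma+\Z\zeta)\subseteq\Z,\qquad\text{and hence}\qquad(w-1)(P_\sigma+\Z\zeta)\subseteq Q_\sigma\ \text{ for }w\in W_0.\end{equation}

\subsection{Labels}
An {\it untwisted label} is a pair $(\lambda,\mu)$ with $\lambda\in P\cap p\sA$ and $\mu\in P\cap q\sA$. A {\it twisted label} is a pair with
$$\lambda\in(P_\sigma+p\zeta)\cap p\bar\sA,\qquad\mu\in P_\sigma\cap q\bar\sA.$$
The {\it momentum} of a label is $q\lambda-p\mu$. Two labels are {\it equivalent} if their momenta are conjugate under $W$ in the untwisted case, or under $W_0$ in the twisted case.

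By (W4), classes of untwisted labels correspond to irreducible $\cW$-modules $L$. We denote classes of twisted labels by $R$; Theorem \ref{thm:twisted} will justify this notation. We fix a label in each class, and write $x_L$ and $y_R$ for the momenta. The vacuum module has label $(\rho,\rho)$ and is denoted by $0$. Define functions $f_L$ on $\gh$ and $f_R$ on $\ga$ by
\begin{equation}\label{deff}
\begin{aligned}
f_L(qw\lambda-pw'\mu+m\beta)&=\varepsilon(ww'),&&w,w'\in W,\ \beta\in Q,\\
f_R(qw\lambda-pw'\mu+m\beta)&=\varepsilon_0(ww'),&&w,w'\in W_0,\ \beta\in Q_\sigma,
\end{aligned}
\end{equation}
and by zero at all other points.

\begin{lemma}\label{lem:labels}
The points in the first line of \eqref{deff} are distinct, and those of minimal length are the ones with $w=w'$ and $\beta=0$. The $f_L$ have disjoint supports. They form a basis of the space of functions $f$ on $P$ such that $f(q\lambda-p\mu)$ is alternating under $W\ltimes pQ$ in $\lambda\in P$ and under $W\ltimes qQ$ in $\mu\in P$. Each class of labels is a free orbit of $P/Q$.

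The same statements hold for the $f_R$, with $W_0$, $Q_\sigma$, $P_\sigma$ in place of $W$, $Q$, $P$. Here the functions are defined on $P_\sigma+m\zeta$, and $\lambda$ runs over $P_\sigma+p\zeta$.
\end{lemma}

\begin{proof}
Since $p$ and $q$ are coprime, each point of $P$ has the form $q\lambda-p\mu$, and $(\lambda,\mu)$ is unique up to adding $(p\nu,q\nu)$ with $\nu\in P$. Suppose that two points in \eqref{deff} coincide. Since $(w-1)P\subseteq Q$, the corresponding $\nu$ satisfies $p\nu,q\nu\in Q$, so $\nu\in Q$. Points of an alcove have trivial stabilizer in $W\ltimes Q$, so the two triples $(w,w',\beta)$ agree.

The length of the point is $m\,|u(\lambda/p)-\mu/q|$, where $u\in W\ltimes Q$ is the map $z\mapsto w'^{-1}(wz+\beta)$. For two points of the same alcove, this distance is minimal only at $u=1$.

Translation by $P$ normalizes $W\ltimes Q$. So each $f_L$ is alternating in the stated sense, and the supports attached to two labels are equal or disjoint. If they are equal, so are their sets of shortest points. The labels are then equivalent and give the same function. An alternating function vanishes when $\lambda$ or $\mu$ lies on a wall, so it is a combination of the $f_L$.

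Equivalent labels are related by the stabilizer of $\sA$ in $W\ltimes P$, which is isomorphic to $P/Q$. It acts freely, again because $p\nu,q\nu\in Q$ forces $\nu\in Q$. By \eqref{integral}, the same proof applies to twisted labels.
\end{proof}

\begin{lemma}\label{lem:stable}
An irreducible $\cW$-module is stable if and only if it has a label fixed by $\sigma$.
\end{lemma}

\begin{proof}
If $L$ has label $(\lambda,\mu)$, then $\sigma L$ has label $(\sigma\lambda,\sigma\mu)$. This gives one implication. Conversely, suppose that $\sigma\lambda=w\lambda+p\nu$ and $\sigma\mu=w\mu+q\nu$ with $w\in W$ and $\nu\in P$. Then $p\nu$ and $q\nu$ lie in $(\sigma-1)P+Q$, so $\nu\in(\sigma-1)\nu_0+Q$ for some $\nu_0\in P$.

Subtract $(p\nu_0,q\nu_0)$ from $(\lambda,\mu)$, and move $\lambda/p$ and $\mu/q$ back to $\sA$ by one element of $W\ltimes Q$. The result is an equivalent label with $\sigma\lambda\in(W\ltimes pQ)\lambda$ and $\sigma\mu\in(W\ltimes qQ)\mu$. Since $\sigma$ preserves $\sA$, this label is fixed.
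\end{proof}

For stable $L$ we always choose a fixed label, and we let $\sigma$ act on $L$ by fixing the highest weight vector. Define functions on $\ga$ by
\begin{equation}\label{deffsigma}
\begin{gathered}
f_L^\sigma(qw\lambda-pw'\mu+m\beta)=\varepsilon_0(ww')\,\ee\big(m(\beta,\zeta)\big),\qquad w,w'\in W_0,\ \beta\in Q^\sigma,\\
f_R^\sigma(y)=f_R(y)\,\ee\big((|y|^2-|y_R|^2)/2m\big),
\end{gathered}
\end{equation}
where $f_L^\sigma$ vanishes at all other points. Each of our four kinds of functions is periodic under a lattice of full rank. Each is invariant under $W$ or $W_0$, and takes the value $1$ at $x_L$ or $y_R$. Also $\operatorname{supp}f^\sigma_L\subseteq\operatorname{supp}f_L$.

\subsection{The Fourier transform}
We regard a bounded function $f$ with locally finite support in $\gb$ as a sum of point masses, and define the tempered distribution
$$\cF f(y)=m^{-\frac12\dim\gb}\sum_xf(x)\,\ee\big(-(x,y)/m\big).$$
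Then $\cF^2f(y)=f(-y)$. Introduce the Weyl numerators
$$a_\lambda(z)=\sum_{w\in W}\varepsilon(w)\,\ee\big((w\lambda,z)\big),\qquad\bar a_\lambda(z)=\sum_{w\in W_0}\varepsilon_0(w)\,\ee\big((w\lambda,z)\big).$$
For $L$ with label $(\lambda,\mu)$, assumed stable in the second formula, put
\begin{equation}\label{defS}
S_{LL'}=\frac{a_\lambda(-x_{L'}/p)\;a_\mu(x_{L'}/q)}{\sqrt{m^l\,[P:Q]}},\qquad
S^\sigma_{LR}=\frac{\bar a_\lambda(-y_R/p)\;\bar a_\mu(y_R/q)}{\sqrt{m^r\,[P^\sigma:Q^\sigma]}}.
\end{equation}

\begin{lemma}\label{lem:fourier}
We have
$$\cF f_L=\sum_{L'}S_{LL'}f_{L'},\qquad C_{1,\sigma}\,\cF f^\sigma_L=\sum_RS^\sigma_{LR}f_R.$$
The matrix $S^\sigma$ has orthonormal rows. All the numbers $S_{0L'}$ and $S^\sigma_{0R}$ are nonzero.
\end{lemma}

\begin{proof}
We treat $f^\sigma_L$. The argument for $f_L$ is the same with $\sigma=1$ and $\zeta=0$.

The square of the covolume of $Q^\sigma$ is $[P_\sigma:Q^\sigma]=C_{1,\sigma}^2[P^\sigma:Q^\sigma]$. Put $d=m^r[P^\sigma:Q^\sigma]$. By Poisson summation over $\beta$, the distribution $C_{1,\sigma}\cF f_L^\sigma$ is supported on $P_\sigma+m\zeta$, and its mass at $y$ is
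\begin{equation}\label{finite}
d^{-1/2}\sum_{x\in P^\sigma/mQ^\sigma}f^\sigma_L(x)\,\ee\big(-(x,y)/m\big)=d^{-1/2}\,\bar a_\lambda(-y/p)\,\bar a_\mu(y/q).
\end{equation}
Write $y=q\lambda'-p\mu'$ with $\lambda'\in P_\sigma+p\zeta$ and $\mu'\in P_\sigma$. By \eqref{integral}, the right side equals
$$d^{-1/2}\,\ee\big((\lambda,\mu')+(\mu,\lambda')\big)\;\bar a_\lambda(-q\lambda'/p)\;\bar a_\mu(-p\mu'/q).$$
This is alternating under $W_0\ltimes pQ_\sigma$ in $\lambda'$ and under $W_0\ltimes qQ_\sigma$ in $\mu'$. By Lemma \ref{lem:labels} it is a combination of the $f_R$, and the coefficients are its values at the points $y_R$.

Up to a shift of $y$ by $m\zeta$, the left side of \eqref{finite} is the unitary Fourier transform between the dual groups $P^\sigma/mQ^\sigma$ and $P_\sigma/mQ_\sigma$ of order $d$. The $f^\sigma_L$ have disjoint supports, as do the $f_R$. Each support has $|W_0|^2$ points per period, and the values there have absolute value $1$. So the rows of $S^\sigma$ are orthonormal.

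Finally, by the Weyl denominator formula, $\bar a_\rho(z)=0$ only if $(\gamma,z)\in\Z$ for some $\gamma\in\bar\Delta$. For a twisted label $(\lambda',\mu')$ and $\gamma$ positive, $(\gamma,\lambda')$ is an integer strictly between $0$ and $p$, and $(\gamma,\mu')$ is an integer strictly between $0$ and $q$. So $(\gamma,y_R)$ is divisible by neither $p$ nor $q$.
\end{proof}

For $f$ as above we write
$$\langle f,F^{g,g'}\rangle=\frac1{|W_\gb|}\sum_xf(x)F_x^{g,g'},$$
where $W_\gh=W$ and $W_\ga=W_0$. For the functions in \eqref{deff} and \eqref{deffsigma}, Lemma \ref{lem:free} gives
\begin{equation}\label{SF}\langle f,F^{g,g'}\rangle|S=C_{g,g'}\,\langle\cF f,F^{g',g}\rangle.\end{equation}

\section{The twisted modules of $\cW_k(\gg)$}
In this section, traces involving $\sigma$ are regarded as functions of $v\in\cU^k$ and $\tau$. For $x\in\ga$, let $\chi^g_x(v)$ be the eigenvalue of $o(v)$ on the highest weight vector of $F^g(x)$.

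\begin{lemma}\label{lem:separate}
\begin{enumerate}
\item $Z_{M(x)}=F^{1,1}_x$ for $x\in\gh$. For $x\in\ga$ we have $Z^\sigma_{M(x)}=F_x^{1,\sigma}$, where $\sigma$ fixes the highest weight vector.
\item Let $(g,g')\neq(1,1)$. Then $F_x^{g,g'}$ is $W_0$-invariant in $x$, and the functions $x\mapsto\chi_x^g(v)$ with $v\in\cU^k$ make up all of $\C[\ga]^{W_0}$.
\item Let $(g,g')\neq(1,1)$. A bounded $W_0$-invariant function $f$ with locally finite support is determined by $\langle f,F^{g,g'}\rangle$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) At each weight both traces are polynomial in $x$. Suppose that $(x,\alpha)\notin\Z$ for every root $\alpha$. The corresponding affine weight then has no integral real roots, so its Verma module is irreducible. By (W3), so is $M(x)$. The natural map $M(x)\to F(x)$ is then an isomorphism, and it commutes with $\sigma$ when $x\in\ga$. Such $x$ are Zariski dense in $\gh$. They are also dense in $\ga$, since $\rho\in\ga$.

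(2) Invariance of $F^{1,\sigma}_x$ follows from (1) and (W2). Lemma \ref{lem:free} transfers it to $F^{\sigma,1}_x$. It then holds for $F^{\sigma,\sigma}_x$, because
\begin{equation}\label{T}F_x^{\sigma,\sigma}(v,\tau)=\ee(-t_x)\,F^{\sigma,1}_x(v,\tau+1),\qquad t_x=\frac{|x|^2}{2m}-\frac r{24}+\frac{l-r}{48}.\end{equation}
The leading coefficient of $F_x^{g,g'}(v,\tau)$ in powers of $\ee(\tau)$ is $\chi_x^g(v)$, so this polynomial is $W_0$-invariant.

Restriction $\C[\gh]^W\to\C[\ga]^{W_0}$ is surjective \cite{Sp}. So every homogeneous element of $\C[\ga]^{W_0}$ is the restriction of a $\sigma$-invariant $I\in\C[\gh]^W$. Apply (W1) and average over $\sigma$. We obtain $v\in\cU^k$ such that $\chi_x^g(v)$ is $I(x/\sqrt m)$ plus terms of lower degree. Induction on the degree proves the claim.

(3) The leading exponent of $F_x^{g,g'}$ is $|x|^2/2m$ plus a constant. If $f\neq0$, the lowest term of $\langle f,F^{g,g'}\rangle$ is a multiple of $\sum f(x)\chi^g_x$, summed over the shortest points of the support. It is nonzero by (2).
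\end{proof}

\subsection{The trace of $\sigma$ on a stable module}

\begin{thm}\label{thm:twining}
For every irreducible $\cW$-module $L$ we have $Z_L=\langle f_L,F^{1,1}\rangle$. If $L$ is stable, then $Z_L^\sigma=\langle f^\sigma_L,F^{1,\sigma}\rangle$.
\end{thm}

\begin{proof}
Let $(\lambda,\mu)$ be the label of $L$, and let $\Lambda$ be a weight of level $k$ with $\bar\Lambda+\rho=\lambda-\frac pq\mu$. The integral real roots of $\Lambda$ are $\alpha+((\mu,\alpha)+jq)\delta$ with $j\in\Z$. Such a root pairs with the $\rho$-shift of $\Lambda$ to give $(\lambda,\alpha)+jp$. Hence $\Lambda$ is regular and dominant, no finite root is integral, and the integral Weyl group is $\widehat W=W\ltimes pQ$. Its Coxeter generators are the reflections in the walls of $p\sA$.

For $u\in\widehat W$ put
$$x_u=q\,u(\lambda)-p\mu,\qquad N_u=(|x_u|^2-|x_L|^2)/2m.$$
Then $H_-$ sends $\widehat M(u\cdot\Lambda)$ to $M(x_u)$. The coefficient of the affine simple root $\alpha_0$ in $\Lambda-u\cdot\Lambda$ is $N_u$, by invariance of the Casimir eigenvalue.

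We use the Bernstein--Gelfand--Gelfand resolution $C_\bullet\to\widehat L(\Lambda)$, which exists for such weights by Fiebig's equivalence \cite{F,ArII}. It has the following form. The module $\widehat M(\Lambda)$ contains a unique submodule $M_u\cong\widehat M(u\cdot\Lambda)$, generated by a singular vector $v_u$. The space $\operatorname{Hom}(M_u,M_{u'})$ is spanned by the inclusion if $u'\leq u$ in the Bruhat order, and is zero otherwise. We have $C_j=\bigoplus_{\ell(u)=j}M_u$, and the differential $D$ has a nonzero component for each covering relation.

Apply $H_-$ and use Lemma \ref{lem:separate}(1). This gives $Z_L=\sum_u\varepsilon(u)F^{1,1}_{x_u}$, which is the first formula.

Now let $(\lambda,\mu)$ be fixed by $\sigma$. Then $\sigma$ acts on $\widehat M(\Lambda)$, fixing the highest weight vector, and $\sigma M_u=M_{\sigma u}$. We proceed in three steps.

\smallskip
\noindent{\it Step 1: lifting $\sigma$ to the resolution.} Let $K^u$ be the complex of singular vectors of weight $u\cdot\Lambda$ in $C_\bullet$. It has one basis vector for each $u'\leq u$. We claim that it is exact for $u\neq1$.

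Choose a simple reflection $s$ with $su<u$. The interval $[1,u]$ is a union of cosets $\{u',su'\}$, and the map sending a coset to its shorter element preserves the Bruhat order. Filter $K^u$ by the length of that element. The associated graded complex is a sum of exact two-term complexes, one for each coset. This proves the claim.

We construct a semilinear chain map $\tilde\sigma$ whose restriction to $M_u$ is $c_u\sigma$ for a scalar $c_u$, with $c_1=1$. Suppose that it is defined on $C_i$ for $i<\ell(u)$. Then $\tilde\sigma Dv_u$ is a cycle of $K^{\sigma u}$. By exactness it equals $c_uD\sigma v_u$ for some $c_u$, and this defines $\tilde\sigma$ on $M_u$.

\smallskip
\noindent{\it Step 2: if $\sigma u=u$, then $(-1)^{\ell(u)}c_u=\varepsilon_0(u)$.} Let $u\neq1$ be fixed by $\sigma$. The alternating trace of $\tilde\sigma$ on the exact complex $K^u$ vanishes. Since $\sigma v_u$ is a nonzero multiple of $v_u$, this says
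$$\sum_{u'\leq u,\ \sigma u'=u'}(-1)^{\ell(u')}c_{u'}=0.$$
The function $\varepsilon_0$ satisfies the same relations. Indeed, let $J$ be the $\sigma$-orbit of a left descent of $u$. Every element of $J$ is a left descent of $u$. So left multiplication by the longest element $w_J$ is an involution of the set of fixed elements of $[1,u]$. It reverses $\varepsilon_0$, because $w_J$ acts on $\ga$ as a reflection. The claim follows by induction on $\ell(u)$.

\smallskip
\noindent{\it Step 3: if $\sigma u=u$, then $\sigma v_u=(-1)^{hN_u}v_u$.} Let $\widehat{\mathfrak n}_-$ be the negative part of $\widehat\gg$, with Chevalley generators $E_0^-,\dots,E_l^-$. Consider the abelianization
$$U(\widehat{\mathfrak n}_-)\to\C[E^-_0,\dots,E^-_l].$$
By the formula of Malikov, Feigin, and Fuchs \cite{MFF}, the singular vector attached to a real reflection is a product of complex powers of the $E^-_i$. The corresponding element of $U(\widehat{\mathfrak n}_-)$ therefore has nonzero image under abelianization.

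Composing along a chain of covering relations, we find that $v_u$ maps to a nonzero multiple of $\prod_i(E^-_i)^{n_i}$, where $\Lambda-u\cdot\Lambda=\sum n_i\alpha_i$. The automorphism $\sigma$ permutes $E^-_1,\dots,E^-_l$ and preserves the exponents. It multiplies the highest root vector of $\gg$, and hence $E^-_0$, by $(-1)^h$. Since $n_0=N_u$, the claim follows.

\smallskip
Apply $H_-$ to $C_\bullet$ and $\tilde\sigma$, and take traces. Only finitely many $u$ contribute at each weight. Summands with $\sigma u\neq u$ contribute nothing. By Lemma \ref{lem:separate}(1),
$$Z_L^\sigma=\sum_{u\in W_0\ltimes pQ^\sigma}\varepsilon_0(u)\,(-1)^{hN_u}\,F^{1,\sigma}_{x_u}.$$
If $u(\lambda)=w\lambda+p\beta$, then
$$N_u=(\lambda-w\lambda,\mu)+(qw\lambda-p\mu,\beta)+m|\beta|^2/2.$$
In type $A_{2r}$ the first two terms are even, and $(-1)^{m|\beta|^2/2}=\ee(m(\beta,\zeta))$. In the other types $h$ is even and $\zeta=0$. Averaging over $W_0$ gives the second formula.
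\end{proof}

Together with \eqref{SF} and Lemma \ref{lem:fourier}, the first formula recovers the fact that $(S_{LL'})$ is the $S$-matrix of $\cW$ \cite{FKW,AvE}.

\subsection{Classification}
For $y\in\ga$, let $R(y)$ be the irreducible twisted $\cW^k$-module whose lowest weight space is the one-dimensional representation $\chi_y^\sigma$ of $A_\sigma(\cW^k)$. It is a subquotient of $F^\sigma(y)$. By Lemma \ref{lem:separate}(2), it depends exactly on the orbit $W_0y$.

\begin{thm}\label{thm:twisted}
The irreducible $\sigma$-twisted $\cW$-modules are precisely the $R(q\lambda-p\mu)$, where $(\lambda,\mu)$ runs over the classes of twisted labels. The module $R$ with label $(\lambda,\mu)$ has lowest weight
$$\Delta_R=\frac{|q\lambda-p\mu|^2-(p-q)^2|\rho|^2}{2pq}+\frac{l-r}{16}.$$
Its traces are $Z_R=\langle f_R,F^{\sigma,1}\rangle$ and $Z_R^\sigma=\langle f_R^\sigma,F^{\sigma,\sigma}\rangle$. In particular, its character is
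$$\frac{\eta(\tau)^{l-2r}}{\eta(\tau/2)^{l-r}}\sum_{u\in W_0\ltimes pQ_\sigma}\varepsilon_0(u)\;\ee\Big(\tau\,\frac{|q\,u(\lambda)-p\mu|^2}{2pq}\Big).$$
The matrix $S^\sigma$ is square and unitary, and $Z^\sigma_L|S=\sum_RS^\sigma_{LR}Z_R$.
\end{thm}

\begin{proof}
For now let $R$ denote a class of twisted labels, and let $X$ run over the irreducible twisted $\cW$-modules. Put $\Xi_R=\langle f_R,F^{\sigma,1}\rangle$. Theorem \ref{thm:twining}, \eqref{SF}, and Lemma \ref{lem:fourier} give
$$Z_L^\sigma|S=\sum_RS^\sigma_{LR}\,\Xi_R.$$
Compare this with \eqref{unitary}, which is valid even if $\sigma$ acts trivially on $\cW$. We obtain
$$Z_X=\sum_RB_{XR}\,\Xi_R,\qquad B=\Sigma^{-1}S^\sigma.$$
Since $\Sigma$ is unitary and $S^\sigma$ has orthonormal rows, every row of $B$ has norm $1$.

By Lemma \ref{lem:labels}, the leading term of $\Xi_R$ is $\ee(\tau t_{y_R})\chi^\sigma_{y_R}$. Fix $X$, and consider the classes $R$ with $B_{XR}\neq0$ for which $|y_R|$ is minimal. The sum $\sum B_{XR}\chi^\sigma_{y_R}$ over these classes is nonzero, so it is the character of the lowest weight space of $X$ as an $A_\sigma(\cW^k)$-module.

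That space is irreducible, and the $\chi^\sigma_{y_R}$ are distinct one-dimensional characters. Characters of distinct finite-dimensional irreducible modules are linearly independent. So the sum has exactly one term, with $B_{XR}=1$ and $X\cong R(y_R)$. The row has norm $1$, so all its other entries vanish, and $Z_X=\Xi_R$.

Every class $R$ occurs. Otherwise a column of $B$, and hence of $S^\sigma=\Sigma B$, would vanish, whereas $S^\sigma_{0R}\neq0$. Thus $B$ is a permutation matrix, and $S^\sigma=\Sigma$ under the resulting bijection. The formula for $Z^\sigma_R$ follows from $Z_R^\sigma(\tau)=\ee(-t_R)Z_R(\tau+1)$ and \eqref{T}.
\end{proof}

The weights of $R$ lie in $\Delta_R+\frac12\Z$, so $Z_R(\tau+2)=\ee(2t_R)Z_R(\tau)$. By Lemma \ref{lem:separate}(3), it follows that $f^\sigma_R$ takes only the values $0,\pm1$, like our other three kinds of functions.

\section{The representations of $\cW_k(\gg)^{\Z_2}$}
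From now on we assume that $\sigma$ acts nontrivially on $\cW$, since otherwise $\cU=\cW$. This is automatic when $p,q>h$. Indeed, let $\omega$ be a minuscule weight with $\sigma\omega\neq\omega$. No nontrivial element of $P/Q$ fixes $\rho\in q\sA$, so the module with label $(\rho+\omega,\rho)$ is unstable.

\begin{thm}\label{thm:modules}
The irreducible $\cU$-modules are those in \eqref{list}, where the stable $L$ are given by Lemma \ref{lem:stable} and the $R$ by Theorem \ref{thm:twisted}. The trace functions of the eigenspaces are $\frac12(Z_L\pm Z_L^\sigma)$ and $\frac12(Z_R\pm Z_R^\sigma)$, as computed in Theorems \ref{thm:twining} and \ref{thm:twisted}. The $S$-matrix of $\cU$ is the symmetric matrix with entries
\begin{gather*}
\sS_{L^\epsilon L'^{\epsilon'}}=\tfrac12S_{LL'},\qquad\sS_{L^\epsilon L'}=S_{LL'},\qquad\sS_{LL'}=S_{LL'}+S_{L,\sigma L'},\\
\sS_{L^\epsilon R^{\epsilon'}}=\tfrac12\epsilon\,S^\sigma_{LR},\qquad\sS_{LR^\epsilon}=0,\\
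\sS_{R^\epsilon R'^{\epsilon'}}=\tfrac12\epsilon\epsilon'\sum_{L\ \mathrm{stable}}\ee(t_R+t_L+t_{R'})\,S^\sigma_{LR}\,S^\sigma_{LR'}.
\end{gather*}
Here a module written without a sign on the left is unstable. All the modules $L^\pm$ and $R^\pm$ are self-dual.
\end{thm}

\begin{proof}
The first two lines follow from the transformation laws of $Z_L$ and $Z^\sigma_L$. Since $S$ sends $Z_R$ into the span of the $Z^\sigma_L$ and preserves the span of the $Z^\sigma_R$, the entry $\sS_{R^\epsilon R'^{\epsilon'}}$ is $\epsilon\epsilon'$ times a number depending only on $R$ and $R'$.

Now take this entry in the relation $\sS=\sT\sS\sT\sS\sT$. The matrix $\sT$ has opposite entries on $R''^+$ and $R''^-$, so their contributions cancel. What remains is the third line.

Finally, $-1\in W_0$, so the functions $f^\sigma_L$, $f_R$, $f^\sigma_R$ are even. So is $f_L$ when $L$ is stable. By \eqref{SF}, $S^2$ fixes the corresponding traces, which gives self-duality.
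\end{proof}

\subsection{Fusion rules}
Let $n_\lambda(\alpha)$ be the multiplicity of the weight $\alpha$ in the irreducible $\gg$-module of highest weight $\lambda-\rho$. Let $\bar n_\lambda(\alpha)$ be the same for $\bar\gg$. For $L$ with label $(\lambda,\mu)$, define finitely supported functions
$$K_L(z)=\sum_{q\alpha-p\alpha'=z}n_\lambda(\alpha)\,n_\mu(\alpha'),\qquad\bar K_L(z)=\sum_{q\alpha-p\alpha'=z}\bar n_\lambda(\alpha)\,\bar n_\mu(\alpha'),$$
the second one only for stable $L$. Define the integers
\begin{equation}\label{defN}
\begin{aligned}
N(L,L';L'')&=\sum_zK_L(z)\,f_{L'}(x_{L''}-z),\\
N(L,R;R')&=\sum_zK_L(z)\,f_R(y_{R'}-\pi z),\\
N^\sigma(L,L';L'')&=\sum_z\bar K_L(z)\,f^\sigma_{L'}(x_{L''}-z),\\
N^\sigma(L,R;R')&=\sum_z\bar K_L(z)\,f^\sigma_R(y_{R'}-z).
\end{aligned}
\end{equation}
In the last two lines, all untwisted modules are stable.

For an irreducible untwisted or twisted $\cW$-module $X$, let $[X]$ be its class in the fusion ring of $\cU$. Thus $[L]=[\sigma L]$. If $X$ is stable or twisted, then $[X]=X^++X^-$, and we put $\{X\}=X^+-X^-$. These classes span the fusion ring over $\mathbb Q$, so the next theorem determines it.

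\begin{thm}\label{thm:fusion}
Let $k$ be any nondegenerate admissible level at which $\sigma$ acts nontrivially. In the fusion ring of $\cW_k(\gg)^{\Z_2}$ we have $[X]\cdot\{Y\}=0$ for all $X$ and $Y$, and
\begin{align}
[L]\cdot[X]&=\sum_Y\big(N(L,X;Y)+N(\sigma L,X;Y)\big)\,[Y],\label{F1}\\
\{L\}\cdot\{X\}&=2\sum_YN^\sigma(L,X;Y)\,\{Y\},\label{F2}\\
[R]\cdot[R']&=2\sum_LN(L,R;R')\,[L],\label{F3}\\
\{R\}\cdot\{R'\}&=2\sum_LN^\sigma(L,R;R')\,\{L\}.\label{F4}
\end{align}
In \eqref{F1} and \eqref{F2}, $Y$ runs over the irreducible untwisted modules if $X$ is untwisted, and over the irreducible twisted modules if $X$ is twisted. In \eqref{F2} and \eqref{F4}, only stable untwisted modules appear.

In particular, let $L$ be stable, and let $X,Y$ be both stable or both twisted. Then the multiplicity of $Y^{\epsilon_3}$ in $L^{\epsilon_1}\boxtimes X^{\epsilon_2}$ is
\begin{equation}\label{mult}\tfrac12\big(N(L,X;Y)+\epsilon_1\epsilon_2\epsilon_3\,N^\sigma(L,X;Y)\big).\end{equation}
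\end{thm}

\begin{proof}
Let $E^{1,1}$, $E^{1,\sigma}$, $E^{\sigma,1}$, $E^{\sigma,\sigma}$ be the spans of the functions $f_L$, $f^\sigma_L$, $f_R$, $f_R^\sigma$, respectively. We first show that $\cF$ maps $E^{g,g'}$ bijectively onto $E^{g',g}$.

For the first three spaces, this follows from Lemma \ref{lem:fourier}, the invertibility of $S^\sigma$, and the formula for $\cF^2$. For the last, note that $f^\sigma_R$ is periodic with finitely many support points per period. Hence $\cF f^\sigma_R$ is a bounded $W_0$-invariant function on a lattice. By \eqref{SF} and Section \ref{sec:traces}, $\langle\cF f_R^\sigma,F^{\sigma,\sigma}\rangle$ is a combination of the $Z^\sigma_{R'}$. Lemma \ref{lem:separate}(3) then gives $\cF f^\sigma_R\in E^{\sigma,\sigma}$.

Next, put
$$\Phi_L(y)=\sum_zK_L(z)\,\ee\big(-(z,y)/m\big),\qquad\bar\Phi_L(y)=\sum_z\bar K_L(z)\,\ee\big(-(z,y)/m\big).$$
The Weyl character formulas for $\gg$ and $\bar\gg$, together with \eqref{finite} and its untwisted version, give
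$$\cF f_L=\Phi_L\cdot\cF f_0,\qquad\cF f_L^\sigma=\bar\Phi_L\cdot\cF f_0^\sigma.$$
By Lemma \ref{lem:fourier}, $\Phi_L$ is therefore constant on the support of $f_{L'}$, with value $S_{LL'}/S_{0L'}$. If $L'$ is stable, it has the same value on the support of $f^\sigma_{L'}$. Likewise $\bar\Phi_L$ is constant on the common support of $f_R$ and $f^\sigma_R$, with value $S^\sigma_{LR}/S^\sigma_{0R}$.

Under $\cF$, multiplication by $\Phi_L$ on $\gh$ corresponds to convolution with $K_L$. Multiplication by $\Phi_L$ on $\ga$ corresponds to convolution with the pushforward $\pi_*K_L$. Multiplication by $\bar\Phi_L$ corresponds to convolution with $\bar K_L$. It follows that convolution with $K_L$ preserves $E^{1,1}$, convolution with $\pi_*K_L$ preserves $E^{\sigma,1}$, and convolution with $\bar K_L$ preserves $E^{1,\sigma}$ and $E^{\sigma,\sigma}$. In each space the basis functions have disjoint supports and equal $1$ at $x_L$ or $y_R$. So the matrices of these four convolution operators are the four arrays in \eqref{defN}.

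We now apply \eqref{verlinde} to $\cU$. It says that multiplication by an element of the fusion ring, acting on trace functions, is conjugate under $S$ to a diagonal operator. Theorem \ref{thm:modules} gives these operators.
\begin{itemize}
\item For $[L]$, the operator multiplies $Z_{L'}$ and $Z^\sigma_{L'}$ by $(S_{LL'}+S_{\sigma L,L'})/S_{0L'}$, and kills all $Z_R$ and $Z^\sigma_R$.
\item For $\{L\}$, the operator kills all $Z_{L'}$ and $Z^\sigma_{L'}$, and multiplies $Z_R$ and $Z_R^\sigma$ by $2S^\sigma_{LR}/S^\sigma_{0R}$.
\end{itemize}
The first is multiplication by $\Phi_L+\Phi_{\sigma L}$ on $E^{1,1}$ and $E^{1,\sigma}$, and is zero on the other two spaces. The second is multiplication by $2\bar\Phi_L$ on $E^{\sigma,1}$ and $E^{\sigma,\sigma}$, and is zero on the other two.

The trace function of $[X]$ comes from $E^{1,1}$ or $E^{\sigma,1}$, and that of $\{X\}$ from $E^{1,\sigma}$ or $E^{\sigma,\sigma}$. Conjugating by $\cF$ yields \eqref{F1}, \eqref{F2}, and $[L]\cdot\{X\}=\{L\}\cdot[X]=0$. Formula \eqref{mult} follows, since $N(\sigma L,X;Y)=N(L,X;Y)$ for stable $L$.

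It remains to multiply two twisted modules. Consider the Verlinde sum for three modules of the form $R^\epsilon$. By Theorem \ref{thm:modules}, unstable modules contribute zero, and the contributions of $Y^+$ and $Y^-$ cancel. So $R^\epsilon\boxtimes R'^{\epsilon'}$ has only untwisted constituents.

By self-duality of the twisted modules, the multiplicity of a constituent $Y$ equals that of $R'^{\epsilon'}$ in $Y^*\boxtimes R^\epsilon$. For $Y=L^{\epsilon''}$ this is given by \eqref{mult}. For an unstable $Y=L$ it is $N(L^*,R;R')$, by \eqref{F1} and $\pi\sigma=\pi$. The formula for $\cF^2$ shows that $L^*=L(-x_L)$, so we may take $K_{L^*}(z)=K_L(-z)$. The function $\pi_*K_L$ is $W_0$-invariant, hence even, and so $N(L^*,R;R')=N(L,R;R')$. Summing over the signs gives \eqref{F3}, \eqref{F4}, and $[R]\cdot\{R'\}=0$.
\end{proof}

\subsection{Type $A$}
Let $\gg=\gsl_n$, so that $r=\lfloor n/2\rfloor$. Use as a basis of $\ga$ the projections of the first $r$ weights of the standard representation. Then $P_\sigma=\Z^r$ and $|z|^2=\frac12\sum z_i^2$.

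\begin{cor}\label{cor:A}
The irreducible twisted modules of $\cW_k(\gsl_n)$, $n\geq3$, are indexed by pairs of sequences
$$\lambda_1>\dots>\lambda_r>0,\qquad\mu_1>\dots>\mu_r>0,$$
subject to the following conditions.
\begin{enumerate}
\item For $n$ odd: $\lambda_i\in\Z+\frac p2$, $\mu_i\in\Z$, $2\lambda_1<p$, and $2\mu_1<q$.
\item For $n$ even: $\lambda_i,\mu_i\in\Z$, $\lambda_1+\lambda_2<p$, and $\mu_1+\mu_2<q$. Two pairs are identified if they differ by $(\lambda_1,\mu_1)\mapsto(p-\lambda_1,q-\mu_1)$.
\end{enumerate}
Their lowest weights are
$$\frac1{4pq}\sum_{i=1}^r(q\lambda_i-p\mu_i)^2-\frac{(p-q)^2\,n(n^2-1)}{24pq}+\frac{n-1-r}{16}.$$
The orbifold $\cW_k(\gsl_n)^{\Z_2}$ has exactly
$$\frac1{2n}\binom{p-1}{n-1}\binom{q-1}{n-1}+\frac72\,s$$
irreducible modules. Here $s=\binom{\lfloor(p-1)/2\rfloor}r\binom{\lfloor(q-1)/2\rfloor}r$ for $n$ odd. For $n$ even, $s=\frac12\,s_ps_q$, where $s_j=\binom{\lfloor j/2\rfloor}r+\binom{\lfloor(j-1)/2\rfloor}r$.
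\end{cor}

\begin{proof}
The first statements are Theorem \ref{thm:twisted} in these coordinates. By Lemma \ref{lem:labels}, $\cW$ has $\frac1n\binom{p-1}{n-1}\binom{q-1}{n-1}$ irreducible modules. The fixed labels of a stable module form a free orbit of $(P/Q)^\sigma$, which has order $1$ for $n$ odd and $2$ for $n$ even. Counting symmetric sequences of positive affine Dynkin labels shows that there are $s$ stable modules. Since $S^\sigma$ is square, there are also $s$ twisted modules. The count now follows from \eqref{list}.
\end{proof}

\begin{remark}
For $(p,q)=(n+1,n+2)$, the count is $(n+1)(n+7)/4$ for $n$ odd and $(n^2+8n+28)/4$ for $n$ even, in agreement with \cite{JWI}.

For $n=3$ and $(p,q)=(4,5)$, the orbifold is the Virasoro minimal model with $c=4/5$, which allows a check on the signs. There are two twisted modules $R$ and $R'$, with momenta $1$ and $-3$ and lowest weights $1/40$ and $1/8$. The stable module $L$ of lowest weight $2/5$ has label $(\rho,2\rho)$, and $\bar K_L$ equals $1$ at $\pm8$ and $0$ elsewhere. From \eqref{defN},
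$$N(L,R;R)=N(L,R;R')=1,\qquad N^\sigma(L,R;R)=-1,\qquad N^\sigma(L,R;R')=1.$$
So $L^+\boxtimes R^+=R^-\oplus R'^+$. This is the Virasoro fusion rule $\frac25\times\frac1{40}=\frac{21}{40}+\frac18$.
\end{remark}

We have not treated the automorphisms of order $3$ in type $D_4$. There a product of two twisted modules can again be twisted, so duality no longer reduces all fusion rules to those with an untwisted factor. We have also determined the modular data and fusion ring of $\cW_k(\gg)^{\Z_2}$, but not its associativity isomorphisms. The form of \eqref{defN} suggests that these can be built from the corresponding data for two quantum groups, at the roots of unity $e^{\pi iq/p}$ and $e^{\pi ip/q}$.

\end{document}
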